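\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHm}{\mathcal{H}^{\mathrm{main}}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ob}{ob}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Invariant Hilbert schemes via highest weight vectors]{The invariant
Hilbert schemes of $SO_3$ and $GL_3$ via highest weight vectors}
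\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehn and Terpereau showed that the invariant Hilbert schemes of certain classical representations of $SO_3$ and $GL_3$ are reduced and connected, with two irreducible components, the main one being smooth. Their proof combines obstruction theory with computer algebra. We give a short proof by hand, in which the equations of these schemes come from a few identities between cross products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Let $W$ be a representation of a reductive group $G$, and let $h_0$ be the Hilbert function of a general fiber of $W\to W/\!/G$. The invariant Hilbert scheme $\HH$ of Alexeev and Brion \cite{AB} parametrizes the $G$-stable closed subschemes of $W$ with Hilbert function $h_0$. Its main component $\HHm$ is projective and birational over $W/\!/G$, through the Hilbert--Chow morphism $\gamma:\HH\to W/\!/G$.

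Terpereau \cite{T1,T2} proved that $\HH$ is smooth for several small classical groups. He also found that it is singular in the following situations:
\begin{enumerate}
\item $G=GL_3$ and $W=(k^3)^{\oplus n_1}\oplus(k^{3*})^{\oplus n_2}$, with $n_1,n_2\geq3$; and
\item $G=SO_3$ and $W=(k^3)^{\oplus3}$.
\end{enumerate}
Our purpose is to reprove the main theorem of Lehn and Terpereau \cite{LT}, which describes these two schemes.

\begin{main}[Theorems \ref{SO} and \ref{GL}]
In both situations $\HH$ is reduced and connected, with exactly two irreducible components $\HHm$ and $\HH'$. The variety $\HHm$ is smooth, so $\gamma:\HHm\to W/\!/G$ is a resolution of singularities. The variety $\HH'$ is smooth in situation (1) and singular in situation (2).
\end{main}

We also recover the dimensions of the components, their intersection, and the fiber $\gamma^{-1}(0)$. The separate, partial result of \cite{LT} on $O_3$ is not treated here.

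The proof in \cite{LT}, which is the only one we know of, starts from the classification of Borel-fixed ideals in \cite{T1}. It then develops a deformation algorithm, runs it in Macaulay2, and decomposes the resulting ideals. We use none of these results. Our method has three steps.
\begin{enumerate}
\item Replace the coordinate ring of the universal family by its ring of highest weight vectors, where an explicit basis is available.
\item Expand a few classical identities in this basis. This embeds a chart of $\HH$ in an explicit reduced scheme with two components.
\item Check that both components occur.
\end{enumerate}
For $SO_3$ the ring in the first step is the coordinate ring of a plane conic $q$, and the equations are $ta=0$ and $qa=0$, with $t$ a scalar and $a$ a vector. For $GL_3$ they are $s(b-c)=t(b-c)=0$, with $s,t$ scalars and $b,c$ two $2\times2$ matrices.

Several ideas are borrowed. Passing to highest weight vectors underlies the construction of $\HH$ in \cite{AB}, and taking coefficients of relations as coordinates is standard \cite{HS,Be}. In section \ref{secGL}, the reduction to $n_1=n_2=3$ and the localization at a Borel-fixed point are Terpereau's \cite{T1,T2}, and he first determined that point; we include short proofs. Our standard monomials involve the chain ideal of \cite{CS}. The splitting \eqref{split} is familiar from Bianchi's classification of Lie algebras \cite{GKKL}, and the two components for $SO_3$ parallel Voight's quaternion and exceptional rings \cite{Vo}.

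Section \ref{secback} collects the tools. Sections \ref{secSO} and \ref{secGL} prove the theorem. Section \ref{secdef} is independent of them: for completeness, it gives a short proof of the general results behind the algorithm of \cite{LT}.

\section{Some background}\label{secback}

\subsection{The invariant Hilbert scheme}
We take the following from \cite[Theorem 2.11, Propositions 3.10, 3.12, 3.15]{Br}. The scheme $\HH$ is quasi-projective and represents the functor of flat families with Hilbert function $h_0$. Any algebraic group $H$ acting on $W$ and commuting with $G$ acts on $\HH$. The morphism $\gamma$ is projective, $H$-equivariant, and an isomorphism over a dense open subset. We take $H=GL_{n_1}\times GL_{n_2}$ in situation (1) and $H=GL_3$ in situation (2). In both, a general fiber of $W\to W/\!/G$ is a free orbit, so $h_0$ sends a simple module to its dimension.

Let $U\subset G$ be a maximal unipotent subgroup. For a rational $G$-module $A$, let $A_\lambda$ be the weight $\lambda$ part of $A^U$. The functor $A\mapsto A_\lambda$ is exact and commutes with base change. Write $d(\lambda)$ for the dimension of the corresponding simple module. A family of $G$-stable closed subschemes with algebra $A$ defines a morphism to $\HH$ if and only if each $A_\lambda$ is locally free of rank $d(\lambda)$. In that case invariants of $W$ become functions on the base. By a \emph{$G$-ideal} we mean a $G$-stable ideal.

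\begin{lemma}\label{emb}
Let $\Omega\subset\HH$ be open, let $f:\Omega\to M$ be a morphism, and let $\ZZ\subset M\times W$ be a $G$-stable closed subscheme with algebra $A$. Assume that
\begin{enumerate}
\item[(a)] each $A_\lambda$ is locally generated by $d(\lambda)$ elements;
\item[(b)] $f^*\ZZ$ contains the universal family over $\Omega$; and
\item[(c)] every fiber of $\ZZ$ with Hilbert function $h_0$ is a point of $\Omega$.
\end{enumerate}
Then $f$ is a closed immersion and $f^*\ZZ$ is the universal family.
\end{lemma}

\begin{proof}
Locally $A_\lambda$ is the cokernel of a matrix with $d(\lambda)$ rows. A pullback of $A_\lambda$ is locally free of rank $d(\lambda)$ exactly when this matrix pulls back to zero. The entries of all these matrices thus define a closed subscheme $M^\flat\subset M$, which maps to $\Omega$ by (c). A surjection from a module with $d$ generators onto a free module of rank $d$ is bijective, so the inclusion in (b) is an equality. Hence $f$ is a section of the separated morphism $M^\flat\to\Omega$.
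\end{proof}

\subsection{Highest weight vectors}
For $GL_3$ with $n_1=n_2=3$, write a point of $W$ as a pair of $3\times3$ matrices, with $g(X,Y)=(gX,Yg^{-1})$. Let $x,x',x''$ be the rows of $X$ and $y'',y',y$ the columns of $Y$, in this order, all regarded as column vectors. Put
\begin{gather*}
p=YX=y''x^\top+y'x'^\top+yx''^\top,\qquad \xi=x\times x',\qquad \eta=y\times y',\\
\delta=\det(x,x',x''),\qquad \epsilon=\det(y,y',y'').
\end{gather*}
Let $J$ be the antidiagonal matrix of ones. The involution $(X,Y)\mapsto(JY^\top,X^\top J)$ normalizes $G$ and exchanges $x,\xi,\delta,p$ with $y,\eta,\epsilon,p^\top$. We call it \emph{the symmetry}.

For $SO_3=SO(J)$, a point of $W$ is a matrix $X$, and we use the same notation with $Y=X^\top J$. Then $y=x$, $\eta=\xi$, $\epsilon=\delta$, and $p$ is the Gram matrix of the columns of $X$. In both cases $U$ consists of the lower unitriangular matrices in $G$.

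\begin{lemma}\label{gen}
The algebra $k[W]^U$ is generated by $\delta$, $\epsilon$, and the entries of $p,x,\xi,y,\eta$.
\end{lemma}

\begin{proof}
Let $G'=SL_3$ or $SO_3$. The transfer principle \cite[\S9]{Gr} states that $k[W]^U\cong(k[W]\otimes k[G'/U])^{G'}$. The domain $k[G'/U]$ contains each simple module once, so it is generated by $k^3$ and $k^{3*}$. Hence every $U$-invariant comes from a $G'$-invariant on $W\oplus k^3\oplus k^{3*}$, by giving the last two arguments the values $e_3$ and $e_1^\top$. By the First Fundamental Theorem \cite[Chapter 11]{Pr}, these invariants are generated by pairings and $3\times3$ determinants. Up to sign and constants, they specialize to the listed functions.
\end{proof}

Denote the adjugate of a matrix by $\#$. From the definitions we get
\begin{gather}
x\cdot\xi=0,\qquad \delta Y=pX^\#,\qquad \delta y=p\xi, \label{id1}\\
(u\cdot\eta)(v\cdot\xi)=(u\times y)^\top p\,(v\times x)\qquad(u,v\in k^3).\label{id2}
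\end{gather}
For \eqref{id2}, observe that only the term $y'x'^\top$ of $p$ contributes.

\begin{lemma}\label{cross}
Let $q$ be a matrix over a $k$-algebra $R$, symmetric if $G=SO_3$. A $G$-ideal of $R[W]$ containing $x^\top qy$ contains the entries of $\xi\times qy$.
\end{lemma}

\begin{proof}
The element $E_{12}$, respectively $E_{12}-E_{23}$, of the Lie algebra sends $x^\top qy$ to a nonzero multiple of $x'^\top qy$. Now $\xi\times qy=(x^\top qy)x'-(x'^\top qy)x$.
\end{proof}

\section{The action of $SO_3$ on $(k^3)^{\oplus3}$}\label{secSO}

\subsection{Setting and main result}

\begin{theorem}\label{SO}
In situation (2) the following hold.
\begin{enumerate}
\item $\HH$ is reduced and connected, with two irreducible components. The main one is smooth of dimension $6$. The other one, $\HH'$, has dimension $5$ and a singular locus of dimension $2$. Their intersection is irreducible of dimension $4$, with a singular locus of dimension $2$.
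\item $\gamma^{-1}(0)$ is non-reduced, connected, and supported on $\HHm$. Its irreducible components are a $\PP^5$ of homogeneous ideals and a threefold $F$, which meets the singular locus of $\gamma^{-1}(0)$ in a surface.
\end{enumerate}
\end{theorem}

Let $A$ be the algebra of the universal family. The weights are the integers $l\geq0$, and $d(l)=2l+1$. By Lemma \ref{gen}, $A^U$ is generated by $A_1$, which is spanned by the $x_i$ and the $\xi_i$. The kernel of $\Sym^2A_1\to A_2$ is a line subbundle, locally generated by a quadric $q$. The degree $l$ part of $\Sym A_1/(q)$ is already locally free of rank $2l+1$, so
\begin{equation}\label{conic}
A^U=\Sym A_1/(q).
\end{equation}

Let $\Omega$ and $\Omega'$ be the open subsets of $\HH$ where $(x_1,x_2,x_3)$, respectively $(x_1,x_2,\xi_3)$, is a basis of $A_1$. A point outside $\Omega$ has an $H$-translate on which $x_3=0$. There the whole third column of $X$ vanishes, hence so do $\xi_1$ and $\xi_2$. Thus $\HH=\Omega\cup H\Omega'$. At a general point of $\HHm$ we have $\xi=\delta p^{-1}x$ with $\delta(p^{-1})_{33}\neq0$. So both charts meet $\HHm$, whose dimension is $9-3=6$.

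\subsection{The two charts}
Let $w_1,w_2,w_3$ be the columns of $X$. The product $w\wedge w'=J(w\times w')$ is $G$-equivariant. The first coordinate of $w_i$ is $x_i$, and those of $w_2\wedge w_3$, $w_3\wedge w_1$, $w_1\wedge w_2$ are $\xi_1,\xi_2,\xi_3$.

\begin{lemma}\label{small}
We have $\Omega'\cong\AAA^6$. In particular $\Omega'\subset\HHm$.
\end{lemma}

\begin{proof}
Over $\Omega'$ write $x_3=c_1x_1+c_2x_2+c_3\xi_3$. By $G$-stability, $w_3=c_1w_1+c_2w_2+c_3\,w_1\wedge w_2$. This equation and the values of $p_{11},p_{12},p_{22}$ define a family over $\AAA^6$. Its algebra is generated by the entries of $w_1,w_2$, so its $U$-invariants are generated by $x_1,x_2,\xi_3$. By \eqref{id2}, $\xi_3^2$ is a quadratic form in $x_1,x_2$. Hence Lemma \ref{emb} applies, and $\Omega'$ is a closed subscheme of $\AAA^6$ of dimension $6$.
\end{proof}

Over $\Omega$ we view $q$ as a symmetric matrix and write $q(x)=x^\top qx$. There are a unique symmetric matrix $\sigma$ and a unique vector $a$ with
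\begin{equation}\label{split}
\xi=\sigma x+a\times x.
\end{equation}
Since $x\cdot\xi=0$, \eqref{conic} gives $\sigma=tq$ for a scalar $t$. Thus $([q],\sigma)$ is a point of the total space $L$ of $\OO_{\PP^5}(-1)$. Let $M\subset L\times\AAA^3$ be the subscheme
\[ ta=0,\qquad qa=0. \]

\begin{proposition}\label{big}
The map $([q],\sigma,a)$ is a closed immersion $\Omega\to M$, and
\begin{equation}\label{chow}
p=aa^\top-t^2q^\#,\qquad\delta=-t^3\det q.
\end{equation}
\end{proposition}

\begin{proof}
Work over a small affine open subset $\Spec R$. The coefficients of $q$ generate the unit ideal, so $q(x)$ and $u^\top qx$ are non-zero-divisors in $R[u,x]$. Put $n=u\times x$. Then $u\cdot\xi=t\,u^\top qx-a\cdot n$, and Lagrange's identity reads $(u^\top qx)^2=q(u)q(x)-n^\top q^\#n$. Substituting both in \eqref{id2} with $v=u$, we obtain in $R[u,x]$
\[ n^\top(p+t^2q^\#-aa^\top)\,n+2t\,(u^\top qx)(a\cdot n)=\phi(u)q(x) \]
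for some quadratic form $\phi$. Setting $u=x$ shows that $\phi=0$. The first term on the left is symmetric in $u,x$ and the second is antisymmetric, so both vanish. The entries of $n$ are algebraically independent, whence $ta=0$ and the formula for $p$. The formula for $\delta$ follows from $\delta x=p\xi$.

By Lemma \ref{cross}, $0=\xi\times qx=(a^\top qx)\,x$ in $A^U$. So $(a^\top qx)x_i=\mu_iq(x)$ in $R[x]$, with $\mu_i\in R$. Then $\mu_ix_j=\mu_jx_i$ for all $i,j$, so $\mu_i=0$ and $qa=0$.

Finally, consider the $G$-ideal over $M$ generated by the equations \eqref{split}, \eqref{chow} and $q(x)=0$. The $U$-invariants of the quotient form a quotient of $\OO_M[x]/(q)$, so Lemma \ref{emb} applies.
\end{proof}

\subsection{Proof of the main result}
We first describe $M$. The group $H$ acts on $q$ and $a$ by change of basis, so it suffices to consider the chart $q_{11}=1$. Completing the square replaces $q$ by $1\oplus\bar q$, where $\bar q=\left(\begin{smallmatrix}r_0&r_1\\r_1&r_2\end{smallmatrix}\right)$, and eliminates $a_1$. With $\bar a=(a_2,a_3)^\top$, the chart becomes the product of $\AAA^2$ and the scheme with ideal
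\[ (t\bar a,\ \bar q\bar a)=(\bar a)\cap(t,\ \bar q\bar a). \]
The entries of $\bar q\bar a$ have the coprime squarefree leading terms $r_0a_2$ and $r_2a_3$ for a lexicographic order. Hence $M$ is reduced. It has two components. One is $L=\{a=0\}$. The other is the closure $M'$ of the irreducible set $\{a\neq0\}$, given in our chart by
\[ t=0,\qquad\rk\begin{pmatrix}r_0&r_1&-a_3\\r_1&r_2&a_2\end{pmatrix}\leq1. \]
This is $\AAA^2$ times the cone over the smooth cubic scroll in $\PP^4$. So $M'$ has dimension $5$ and a singular locus of dimension $2$. The intersection $L\cap M'$ is the cubic $\det q=0$ in $\PP^5$, which is singular along the Veronese surface.

Next we show that $\Omega=M$. As $\Omega$ has a component of dimension $6$, it contains $L$. The orbit of $-e_2\in k^3$ is a closed quadric $G/T$, where $T$ is the diagonal torus. Therefore
\[ Z=G\times^T\{(w_1,w_2,w_3)=(z_1e_1,z_2e_1,-e_2)\ :\ z_1z_2=0\} \]
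is a closed subscheme of $W$. In $k[z_1,z_2]/(z_1z_2)$ the weight $0$ occurs once and every positive weight twice. By Frobenius reciprocity, $Z$ has Hilbert function $2l+1$. The $w_i$ are linearly independent maps on $Z$, so $[Z]\in\Omega$. On $Z$ we have $x_1x_2=0$, $w_1\wedge w_2=0$, and $w_3\wedge w_i=w_i$ for $i=1,2$. Thus $q=x_1x_2$, $t=0$ and $a=e_3$. The $H$-orbit of this point is the dense subset $\{a\neq0,\ \rk q=2\}$ of $M'$. As $M$ is reduced, $\Omega=M$.

The remaining charts are translates of $\Omega'$, which is smooth, lies in $\HHm$, and meets no other component. This proves (1), with $\HH'=M'$.

For (2), the equations $aa^\top=t^2q^\#$ and $ta=0$ force $a=0$ at closed points. So $\gamma^{-1}(0)\cap\Omega$ is supported on two subvarieties of $L$. The first is the zero section $\PP^5$, whose ideals have homogeneous generators. Near a nondegenerate $q$ the fiber is $\{a=0,\ t^2=0\}$, which is non-reduced. The second is the restriction of $L$ to the Veronese surface; call its closure $F$. Where $t\neq0$ the fiber is $\{a=0,\ q^\#=0\}$, which is smooth. In $\Omega'$ the fiber is $\{p_{11}=p_{12}=p_{22}=0\}\cong\AAA^3$, which meets $\Omega$ and therefore lies in $F$. So $F$ meets the singular locus of the fiber exactly in the Veronese surface $F\cap\PP^5$. \qed

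\begin{remark}
Two clauses in \cite[Theorem 6.1(2)]{LT} need adjusting; neither affects the theorem in the introduction. First, $\PP^5$ does not contain all homogeneous ideals: the origin of $\Omega'$, called $I'$ in \cite{LT}, is homogeneous and lies outside $\Omega$. Second, the singular surface attributed there to $F$ must be understood as above, since $F$ with its reduced structure is smooth.
\end{remark}

\section{The action of $GL_3$ on $(k^3)^{\oplus n_1}\oplus(k^{3*})^{\oplus n_2}$}\label{secGL}

\subsection{Setting and main result}

\begin{theorem}\label{GL}
In situation (1), put $m=3n_1+3n_2$.
\begin{enumerate}
\item $\HH$ is reduced and connected, with two irreducible components $\HHm$ and $\HH'$. They are smooth, of dimensions $m-9$ and $m-8$, and $\HH'$ consists of homogeneous ideals. They meet transversally along a smooth irreducible variety of dimension $m-11$.
\item $\gamma^{-1}(0)$ is reduced and connected. Its irreducible components are $\HH'$ and a smooth hypersurface of $\HHm$.
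\end{enumerate}
\end{theorem}

Let $A$ be the algebra of the universal family. By the First Fundamental Theorem, the rank $3$ bundles $A_{(1,0,0)}$ and $A_{(0,0,-1)}$ are generated by the first row of $X$ and the last column of $Y$. This gives an $H$-equivariant morphism from $\HH$ to a product of two Grassmannians, of dimension $m-18$. It is locally trivial, because the base is homogeneous. The fiber over the base point is defined by the vanishing of all but three columns of $X$ and all but three rows of $Y$, so it is the scheme $\HH$ for $n_1=n_2=3$. Since $H$ is connected, we may assume from now on that $n_1=n_2=3$.

\subsection{Standard monomials}
The weights of $x,\xi,\delta$ are $(1,0,0)$, $(1,1,0)$, $(1,1,1)$. Those of $y,\eta,\epsilon$ are $(0,0,-1)$, $(0,-1,-1)$, $(-1,-1,-1)$. Put $C=k[W]/(p)$. By \eqref{id1}, \eqref{id2} and the symmetry, $\delta Y$, $\epsilon X$ and all $\xi_i\eta_j$ vanish in $C$. So $C^U$ is spanned by the monomials in one of the triples
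\begin{equation}\label{triples}
(x,\xi,\delta),\quad(x,\xi,y),\quad(y,\eta,x),\quad(y,\eta,\epsilon).
\end{equation}
The weight $\lambda$ of such a monomial determines its degrees in $x,\xi,\delta,y,\eta,\epsilon$, and the first two triples account for $\lambda_2\geq0$. Call such a monomial \emph{standard} if it is divisible by none of
\[ x_1y_1,\qquad x_1\xi_1,\qquad y_1\eta_1,\qquad \xi_iy_j,\quad\eta_ix_j\quad(i>j). \]

Let $I_0$ be the $G$-ideal generated by the entries of $p$ and by $x_1y_1$, $\xi_3y_2$, $\eta_3x_2$.

\begin{lemma}\label{std}
There are $d(\lambda)$ standard monomials of weight $\lambda$, and they span $(k[W]/I_0)_\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{cross}, $I_0$ contains $\xi_2y_1$ and $\xi_3y_1$, and symmetrically $\eta_2x_1$ and $\eta_3x_1$. The relations $x\cdot\xi=y\cdot\eta=0$ remove $x_1\xi_1$ and $y_1\eta_1$. So the standard monomials span.

The number of monomials of bidegree $(i,j)$ in $(x,\xi)$ not divisible by $x_1\xi_1$ is $D(i,j)=\frac12(i+1)(j+1)(i+j+2)$. Weyl's formula says that $d(\lambda)=D(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$. This settles the first triple. In the second, degree $(i,j,l)$ means weight $(i+j,j,-l)$. Replacing each $y_r$ by $\xi_r$ maps the standard monomials of this degree bijectively onto those counted by $D(i,j+l)$. The inverse turns the $l$ factors $\xi_r$ of largest index back into $y_r$. The other two triples are symmetric.
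\end{proof}

\begin{lemma}\label{fix}
$I_0$ is a point of $\HH$, and it lies in every non-empty closed $H$-stable subset.
\end{lemma}

\begin{proof}
The image of such a subset under $\gamma$ is a closed cone, so the subset meets the projective scheme $\gamma^{-1}(0)$. Let $B\subset H$ be the Borel subgroup preserving the flags $\langle x_1\rangle\subset\langle x_1,x_2\rangle$ and $\langle y_1\rangle\subset\langle y_1,y_2\rangle$. It preserves $\langle\xi_3\rangle\subset\langle\xi_3,\xi_2\rangle$. By Borel's fixed point theorem, our subset contains a $B$-stable ideal $I$ containing the entries of $p$. We compute modulo $I$.

The nine monomials $x_iy_j$ span a space of dimension $d(1,0,-1)=8$. Their relation is $B$-stable, so it is $x_1y_1=0$. Hence $\xi_2y_1=\xi_3y_1=0$. The nine monomials $\xi_iy_j$ span a space of dimension $d(1,1,-1)=6$, so there is one more relation. By $B$-stability it is $\xi_1y_1=0$ or $\xi_3y_2=0$. In the first case, the nine monomials $\xi_iy_jy_l$ with $j,l\geq2$ would span a space of dimension $d(1,1,-2)=10$. So $\xi_3y_2=0$, and symmetrically $\eta_3x_2=0$. Thus $I\supset I_0$, and Lemma \ref{std} forces equality.
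\end{proof}

\subsection{The chart}
Let $\Omega\subset\HH$ be the open neighborhood of $I_0$ where the standard monomials of weights $(1,0,-1)$, $(1,1,-1)$ and $(1,-1,-1)$ form bases. Over $\Omega$ there are unique relations expressing the $p_{ij}$, $x_1y_1$, $\xi_3y_2$ and $\eta_3x_2$ in standard monomials of the same weight. Their coefficients define a morphism $f$ from $\Omega$ to an affine space. Over this affine space, let $\ZZ$ be defined by the $G$-ideal that these relations generate.

Give degree $4-j$ to the $j$-th column of $X$ and to the $j$-th row of $Y$. This grading is $G$-invariant, with $\deg x_iy_j=8-i-j$ and $\deg\xi_iy_j=\deg\eta_ix_j=6+i-j$. The leading forms of our relations are therefore the generators of $I_0$. By Lemma \ref{std}, the standard monomials span the $U$-invariants of $\OO_\ZZ$. So Lemma \ref{emb} applies: $f$ is a closed immersion, and \emph{the standard monomials are a basis of $A^U$ over $\Omega$}. Moreover, $\Omega$ consists of the ideals whose ideal of leading forms is $I_0$.

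Write the relation for $x_1y_1$ as $x^\top qy=0$, with $q_{11}=1$. Consider the subgroup $\mathbb G_a^4\subset H$ that adds combinations of $x_2,x_3$ to $x_1$ and of $y_2,y_3$ to $y_1$. It does not change leading forms, so it preserves $\Omega$. It acts on $(q_{12},q_{13},q_{21},q_{31})$ by translations. Hence $\Omega\cong\AAA^4\times\Sigma$, where $\Sigma=\Spec R$ is the locus where these four coefficients vanish.

A bar will indicate that the index $1$ is deleted, and $[\ ,\ ]$ is the determinant of two vectors of length $2$. Over $\Sigma$ we have $q=1\oplus\bar q$. The relations for $\xi_3y_2$ and $\eta_3x_2$ have the form
\begin{equation}\label{rel}
[b\bar y,\bar\xi]+\xi_1\ell(y)=0,\qquad[c^\top\bar x,\bar\eta]+\eta_1\ell'(x)=0,
\end{equation}
where $\ell,\ell'$ are linear forms and $b,c$ are $2\times2$ matrices with upper left entry $1$. Put $t=q_{22}$ and $s=p_{33}$.

\begin{proposition}\label{eqs}
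Over $\Sigma$ we have
\[ \ell=\ell'=0,\qquad\bar q=tb=tc,\qquad p=(st\det b)\oplus sb^\#,\qquad sb=sc. \]
\end{proposition}

\begin{proof}
We multiply the first relation \eqref{rel} by $y_1$, $\delta$ and $\eta_1$ in turn, and compare coefficients of standard monomials.

Lemma \ref{cross} gives $[\bar q\bar y,\bar\xi]=0$ and $y_1\bar\xi=\xi_1\bar q\bar y$. Subtracting $t$ times \eqref{rel} from the first of these leaves only standard monomials, so $\bar q=tb$. Multiplying \eqref{rel} by $y_1$ then gives $\xi_1y_1\ell(y)=0$, so $\ell=0$. We are left with
\begin{equation}\label{two}
[b\bar y,\bar\xi]=0,\qquad y_1\bar\xi=t\xi_1b\bar y.
\end{equation}

By \eqref{id1}, multiplying \eqref{two} by $\delta$ replaces $y$ by $p\xi$. All monomials in $\xi$ are standard, so we obtain identities in the polynomial ring $R[\xi]$. The first says that $b\,\overline{p\xi}=\kappa\bar\xi$ for some $\kappa\in R$. The second then says that $(p\xi)_1=t\kappa\xi_1$. Thus $p_{11}=t\kappa$, $p_{12}=p_{13}=0$, and $b\bar p=\kappa\,\mathrm{id}$. By symmetry $p_{21}=p_{31}=0$.

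Now \eqref{id2} gives $\eta_1\xi_3=x_1[\bar y,\bar p\binom10]$ and $\eta_1\xi_2=-x_1[\bar y,\bar p\binom01]$. Hence
\[ 0=\eta_1[b\bar y,\bar\xi]=x_1[\bar y,\bar pb\bar y]. \]
Only standard monomials occur on the right, so $\bar pb$ is a scalar matrix.

Write $b=\left(\begin{smallmatrix}1&b_1\\b_2&b_3\end{smallmatrix}\right)$. The upper right entry of $b\bar p$ gives $p_{23}=-sb_1$, and the lower left entry of $\bar pb$ gives $p_{32}=-sb_2$. The diagonal entries of $b\bar p$ then give $\kappa=s\det b$ and $p_{22}=sb_3$. So $\bar p=sb^\#$. By symmetry, $\ell'=0$, $\bar q=tc$ and $\bar p=sc^\#$.
\end{proof}

\subsection{Proof of the main result}
By Proposition \ref{eqs}, the functions $s,t,b,c$ embed $\Sigma$ as a closed subscheme of the scheme in $\AAA^8$ with ideal
\[ (s,t)\cdot(b-c)=(s,t)\cap(b-c). \]
This is the reduced union of the linear spaces $\Sigma_1=\{b=c\}$ and $\Sigma_2=\{s=t=0\}$, of dimensions $5$ and $6$. We show that $\Sigma$ contains both.

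The component $\HHm$ has dimension $18-9=9$ and meets $\Omega$ by Lemma \ref{fix}. It therefore meets $\Sigma$ in a closed subvariety of dimension $5$, on which $p$ is not identically zero. This subvariety must be $\Sigma_1$.

Let $I_{b,c}\subset C$ be the ideal of the fiber of $\ZZ$ at $(0,0,b,c)\in\Sigma_2$. It is the $G$-ideal generated by $x_1y_1$, $[b\bar y,\bar\xi]$ and $[c^\top\bar x,\bar\eta]$. Let $\mathfrak j\subset C$ be the $G$-ideal generated by the $2\times2$ minors of $Y$, so that $I_{b,c}+\mathfrak j=I_{b,b}+\mathfrak j$.

We claim that $\mathfrak j_\lambda=0$ for $\lambda_2\geq0$. Indeed, by \eqref{triples} an element of $C_\lambda$ is a polynomial in $(x,\xi,\delta)$ or in $(x,\xi,y)$. The substitution $Y=0$, respectively $x''=y'=y''=0$, is an endomorphism of $C$ that fixes this element and kills $\mathfrak j$. The claim follows.

Thus $I_{b,c}$ agrees with $I_{b,b}$ in all weights with $\lambda_2\geq0$. By symmetry it agrees with $I_{c,c}$ in those with $\lambda_2\leq0$. These two ideals come from $\Sigma_1$, so they have Hilbert function $h_0$, and hence so does $I_{b,c}$. Therefore $\Sigma=\Sigma_1\cup\Sigma_2$ as schemes.

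By Lemma \ref{fix}, the $H$-translates of $\Omega\cong\AAA^4\times\Sigma$ cover $\HH$. Since $H$ is connected, every irreducible component of $\HH$, of $\gamma^{-1}(0)$, or of an intersection of components is $H$-stable, and so contains $I_0$. All assertions may therefore be checked on $\Sigma$. There (1) is clear, the ideals $I_{b,c}$ being homogeneous. Finally, the entries of $p$ generate the ideal $(s)$. So $\gamma^{-1}(0)$ is given by $s=t(b-c)=0$, which is the reduced union of $\Sigma_2$ and a hyperplane of $\Sigma_1$. This proves (2). \qed

\section{The universal deformation}\label{secdef}

The algorithm of \cite{LT} rests on \cite[Theorems 3.11 and 4.7]{LT}, which we now reprove. Parts (1) and (2) below follow the classical method of lifting relations \cite{St}, as does \cite{LT}, but need no Ext groups. Statements like (3) are familiar from Bia\l ynicki-Birula theory \cite{JS}.

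Let $G$ be any reductive group, $W=\Spec P$ an affine $G$-scheme of finite type, and $z$ a point of an invariant Hilbert scheme $\HH$ of $W$. Choose an equivariant presentation $F_2\xrightarrow{v_0}F_1\xrightarrow{u_0}P$ of the algebra of $z$, where $F_i=P\otimes N_i$ for finite-dimensional $G$-modules $N_i$. Put
\[ Q=\Hom_P^G(F_1,P)\oplus\Hom_P^G(F_2,F_1),\qquad
\mu:Q\to\Hom^G_P(F_2,P),\ \ (a,b)\mapsto av_0+u_0b. \]
Let $S$ be a polynomial ring in $\dim T_z\HH$ variables $t_i$, and let $\mm=(t_i)$. A \emph{couple} is an element $(u,v)\in Q\otimes S$ with constant term $(u_0,v_0)$. Let $\ob(u,v)\subset S$ be the ideal generated by the coefficients of the class of $uv$ in $(\operatorname{coker}\mu)\otimes S$.

We use the standard flatness criterion \cite[Theorem A.10]{Se}. Over an Artinian local quotient of $S$, a couple with $uv=0$ is a presentation of a flat deformation. Conversely, such a presentation lifts to any flat lift of that deformation. Since $G$ is reductive, lifts can be chosen equivariant.

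Call $(K_n,u,v)$ \emph{universal of order $n$} if $\mm^{n+1}\subset K_n\subset\mm^2$, $uv\equiv0$ modulo $K_n$, and the classifying map $\OO_{\HH,z}/\mm_z^{n+1}\to S/K_n$ is bijective. A basis of $T_z\HH$ provides such a triple for $n=1$.

\begin{theorem}
Let $(K_n,u,v)$ be universal of order $n\geq1$.
\begin{enumerate}
\item For an ideal $\qq$ with $\mm K_n\subset\qq\subset K_n$, the deformation lifts to $S/\qq$ if and only if the class of $uv$ in $(\operatorname{coker}\mu)\otimes K_n/\qq$ vanishes, that is, $\ob(u,v)\subset\qq$.
\item Put $K_{n+1}=\ob(u,v)+\mm^{n+2}$. There is $(a,b)\in Q\otimes S$, homogeneous of degree $n+1$, with $(u+a)(v+b)\equiv0$ modulo $K_{n+1}$. For every such pair, $(K_{n+1},u+a,v+b)$ is universal of order $n+1$.
\item Suppose that $\Gm$ acts on $W$, commutes with $G$, and fixes $z$, with nonnegative weights on $P$ and positive weights on $(T_z\HH)^\vee$. Make all choices $\Gm$-equivariant. Then on iterating (2) the couple is eventually constant, and the final couple defines an open immersion $\Spec S/\ob(u,v)\to\HH$.
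\end{enumerate}
\end{theorem}

\begin{proof}
(1) The lifts of the couple are the $(u+a,v+b)$ with $(a,b)\in Q\otimes K_n/\qq$. Their product is $uv+\mu(a,b)$.

(2) Write $\widehat\OO_{\HH,z}=\widehat S/\widehat K$ compatibly with the classifying map, so that $K_n=\widehat K+\mm^{n+1}$. A lift to $S/\qq$ is a homomorphism $\widehat S/\widehat K\to S/\qq$ of the form $t_i\mapsto t_i+e_i$, with $e_i\in K_n$. Such a substitution fixes $\widehat K\subset\mm^2$ modulo $\mm K_n$. So a lift exists if and only if $\widehat K\subset\qq$. Comparing with (1), we get
\[ \ob(u,v)+\mm\widehat K+\mm^{n+2}=\widehat K+\mm^{n+2}, \]
and Nakayama's lemma gives $K_{n+1}=\widehat K+\mm^{n+2}$. The universal deformation over $S/K_{n+1}$ has a presentation lifting $(u,v)$. As $K_n/K_{n+1}$ is spanned by monomials of degree $n+1$, this provides $(a,b)$. For any choice of $(a,b)$, the classifying endomorphism of $S/K_{n+1}$ is the identity modulo $\mm^2$, hence bijective.

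(3) Equivariant choices exist by averaging, since the condition on $(a,b)$ is affine linear. The weights of $Q$ are bounded below and the $t_i$ have positive weight, so invariant corrections of large degree vanish. For the final couple, $K=\ob(u,v)$ is $\Gm$-stable and $uv\equiv0$ modulo every $K+\mm^n$, hence modulo $K$. Over $E=\Spec S/K$, the modules of covariants of $\operatorname{coker}u$ are graded and bounded below. They are free of the required rank modulo every power of $\mm$, so they are free.

We obtain an equivariant morphism $E\to\HH$. It is \'etale at $0$, hence everywhere, because $\Gm$ contracts $E$ to $0$. The scheme $E\times_\HH E$ is closed and $\Gm$-stable in $E\times E$, so it is connected. The diagonal is open and closed in it, so the two are equal. Thus $E\to\HH$ is an \'etale monomorphism, that is, an open immersion.
\end{proof}

\begin{thebibliography}{GKKL}
\bibitem[AB]{AB} V. Alexeev, M. Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. 14 (2005), 83--117.
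\bibitem[Be]{Be} T. Becker, \emph{An example of an $SL_2$-Hilbert scheme with multiplicities}, arXiv:1010.3622.
\bibitem[Br]{Br} M. Brion, \emph{Invariant Hilbert schemes}, Handbook of Moduli I, 2013; arXiv:1102.0198.
\bibitem[CS]{CS} D. Cartwright, B. Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, arXiv:0901.0212.
\bibitem[GKKL]{GKKL} M. Glas, P. Konstantis, A. Krause, F. Loose, \emph{Bianchi's classification of 3-dimensional Lie algebras revisited}, arXiv:1403.2278.
\bibitem[Gr]{Gr} F. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.
\bibitem[HS]{HS} M. Haiman, B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. 13 (2004), 725--769.
\bibitem[JS]{JS} J. Jelisiejew, \L. Sienkiewicz, \emph{Bia\l ynicki-Birula decomposition for reductive groups}, J. Math. Pures Appl. 131 (2019).
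\bibitem[LT]{LT} C. Lehn, R. Terpereau, \emph{Invariant deformation theory of affine schemes with reductive group action}, arXiv:1402.5385.
\bibitem[Pr]{Pr} C. Procesi, \emph{Lie groups: an approach through invariants and representations}, Springer, 2007.
\bibitem[Se]{Se} E. Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.
\bibitem[St]{St} J. Stevens, \emph{Deformations of singularities}, Lecture Notes in Math. 1811, Springer, 2003.
\bibitem[T1]{T1} R. Terpereau, \emph{Sch\'emas de Hilbert invariants et th\'eorie classique des invariants}, thesis, Grenoble, 2012; arXiv:1211.1472.
\bibitem[T2]{T2} R. Terpereau, \emph{Invariant Hilbert schemes and desingularizations of quotients by classical groups}, arXiv:1301.4020.
\bibitem[Vo]{Vo} J. Voight, \emph{Characterizing quaternion rings over an arbitrary base}, arXiv:0904.4310.
\end{thebibliography}

\end{document}
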